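\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem*{Que}{Question}
\numberwithin{equation}{section}

\def\IN{\mathbb N}\def\IC{\mathbb C}\def\IZ{\mathbb Z}\def\IE{\mathbb E}
\def\K{\mathcal K}\def\G{\mathcal G}\def\M{\mathcal M}\def\N{\mathcal N}
\def\A{\mathcal A}\def\V{\mathcal V}\def\Y{\mathcal Y}
\def\ve{\varepsilon}\def\wt{\widetilde}\def\one{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prop}{Prop}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[A kernel dichotomy and ideals of uniform Roe algebras]{A dichotomy for positive definite kernels and the ideal structure of uniform Roe algebras}
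\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Zhang asked whether every ideal of a uniform Roe algebra is the intersection of a geometric ideal and a ghostly ideal. Guo, Qian and Wang found a counterexample among products of expanders. We determine exactly which bounded geometry spaces give an affirmative answer: they are those on which every positive definite kernel splits the space into a tempered part and a part with almost invariant vectors. When the answer is negative, a counterexample always lies between the compact ideal and the ghost ideal. We deduce that the answer is negative for every product of two spaces without Property A, and we give a criterion for box spaces in terms of ultrarank, which yields a counterexample that coarsely embeds into Hilbert space. Along the way we prove that Schur multipliers preserve all ideals of all uniform Roe algebras.
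\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a discrete metric space with bounded geometry. The uniform Roe algebra $C^*_u(X)$ is the norm closure of the algebra $\IC_u[X]$ of finite propagation operators on $\ell^2(X)$. We are concerned with how much of its ideal lattice can be read off from $X$. All ideals in this paper are closed and two-sided.

X.~Chen and Q.~Wang \cite{CW04,CW05} attached a \emph{geometric ideal} $I(U)$ to each invariant open set $U\subseteq\beta X$, and showed that there are no other ideals when $X$ has Yu's Property A \cite{Yu}. Without Property A there always are others, since the ghost ideal $\G$ is then larger than the compact ideal $\K$, by a theorem of J.~Roe and R.~Willett \cite{RW}. Q.~Wang and J.~Zhang \cite{WZ} introduced a second family, the \emph{ghostly ideals} $\wt I(U)$. They proved that each ideal $J$ lies between $I(U(J))$ and $\wt I(U(J))$, where $J\cap\ell^\infty(X)=C_0(U(J))$, and asked whether the two families suffice to describe everything \cite[Question 8.1]{WZ}.

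\begin{Que}
Does every ideal $J$ of $C^*_u(X)$ have the form $I(V)\cap\wt I(U(J))$ for an invariant open set $V\supseteq U(J)$?
\end{Que}

We call an ideal of this form \emph{standard}. L.~Guo, J.~Qian and Q.~Wang \cite[Theorem 3.4]{GQW} recently showed that if $(E_n)$ is an expander sequence and $X=\bigsqcup_n E_n\times E_n$, then the ideal $\langle P\rangle$ generated by the averaging projection is not standard. Their obstruction is the \emph{ultrarank}, which records the growth of the number of large singular values of an operator. They also showed that all ideals are standard for a sequence of asymptotic expanders with $\G=\langle P\rangle$ \cite[Corollary 5.8]{GQW}.

Our main theorem treats all spaces. It rests on the following condition, in which kernels are multiplied as $X$-by-$X$ matrices and $\one$ is the kernel with all entries equal to $1$. Two kernels are \emph{$(R,\ve)$-close on $B\subseteq X$} if they differ by at most $\ve$ at every $(x,y)\in B\times B$ with $d(x,y)\le R$.

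\begin{Def}\label{def: dichotomy}
The space $X$ satisfies the \emph{kernel dichotomy} if for every positive definite kernel $\psi$ on $X$ with $\psi(x,x)=1$ for all $x$, and all $R,\ve>0$, there is a subset $B\subseteq X$ such that
\begin{itemize}
\item[(a)] $\psi$ is $(R,\ve)$-close on $B$ to a positive operator $\kappa\in\IC_u[X]$;
\item[(b)] $\one$ is $(R,\ve)$-close on $X\setminus B$ to $\sum_{i=1}^m a_i\psi a_i^*$, for some $a_1,\dots,a_m\in\IC_u[X]$.
\end{itemize}
\end{Def}

In the language of unitary representations, (a) says that $\psi$ is tempered on $B$, and (b) says that it has almost invariant vectors on the complement. Property A is the case in which one can always take $B=X$.

\begin{Thm}\label{thm: main}
For a discrete metric space $X$ with bounded geometry, the following are equivalent:
\begin{itemize}
\item[(1)] every ideal of $C^*_u(X)$ is standard;
\item[(2)] every ideal $J$ with $\K\subseteq J\subseteq\G$ equals $I\cap\G$ for some geometric ideal $I$;
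\item[(3)] $X$ satisfies the kernel dichotomy.
\end{itemize}
\end{Thm}

The proof uses convex duality, which produces infinite averages, whereas membership in an ideal requires finite sums. We bridge this gap with a sampling result (Proposition \ref{pro: sampling}), which has the following consequence.

\begin{Thm}[Theorem \ref{thm: Schur}]
For every discrete metric space $X$ with bounded geometry, every ideal of $C^*_u(X)$ is invariant under all Schur multipliers.
\end{Thm}

Our first application shows that the counterexample of \cite{GQW} needs no expansion. Failure of Property A is enough, and it is also necessary.

\begin{Thm}\label{thm: products}
If neither $X$ nor $Y$ has Property A, then $C^*_u(X\times Y)$ has a non-standard ideal between $\K$ and $\G$. For a coarse disjoint union $X=\bigsqcup_nX_n$ of finite spaces, all ideals of $C^*_u(\bigsqcup_nX_n\times X_n)$ are standard if and only if $X$ has Property A.
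\end{Thm}

For the positive direction, let $r_\delta(S)$ be the number of singular values of $S$ exceeding $\delta$. Extending the terminology of \cite{GQW}, we say that a family $\Y$ of finite subsets of $X$ has \emph{finite ultrarank} if
$$\sup_{Y\in\Y}r_\delta(\chi_YS\chi_Y)<\infty\qquad\text{for all }S\in\G\text{ and }\delta>0.$$
The \emph{$R$-components} of a set are the classes of the equivalence relation on it generated by $d(x,y)\le R$.

\begin{Thm}\label{thm: sparsification}
Suppose that for all $R,\ve>0$ there is a family $\Y$ of finite ultrarank with the following property: every finitely supported probability measure on $X$ gives mass at least $1-\ve$ to a finite set whose $R$-components are each contained in a member of $\Y$. Then every ideal of $C^*_u(X)$ is standard.
\end{Thm}

For uniformly bounded families this hypothesis is the metric sparsification property of \cite{CTWY}. It also holds for every coarse disjoint union whose blocks form a family of finite ultrarank. So the conclusion of \cite[Corollary 5.8]{GQW} needs neither asymptotic expansion nor zero-density Property A.

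For vertex-transitive graphs, and in particular for box spaces, the hypothesis is necessary too. A nonempty set $F$ of vertices is \emph{$\ve$-F\o lner} if its edge boundary satisfies $\#\partial F\le\ve\#F$.

\begin{Thm}\label{thm: transitive}
Let $X=\bigsqcup_nX_n$ be a coarse disjoint union of finite connected vertex-transitive graphs of bounded degree, with $\#X_n\to\infty$.
\begin{itemize}
\item[(1)] All ideals of $C^*_u(X)$ are standard if and only if for every $\ve>0$ there are $\ve$-F\o lner sets $F_n\subseteq X_n$ such that $\{F_n\}_{n\in\IN}$ has finite ultrarank.
\item[(2)] In that case, either $X$ has Property A or it contains an expander sequence of subgraphs.
\item[(3)] If $(X_n)$ is an expander sequence, then all ideals are standard if and only if $\langle P\rangle$ is standard, and this happens if and only if $\langle P\rangle=\G$.
\end{itemize}
\end{Thm}

By (2), the box space of G.~Arzhantseva, E.~Guentner and J.~\v Spakula \cite{AGS}, which lacks Property A but coarsely embeds into Hilbert space, has a non-standard ideal.

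Several of our tools come from earlier work. Ghosts are produced by functional calculus, as in \cite{RW}. Schur multipliers and density matrices were used by K.~Li, J.~Zhang and J.~Zhu \cite{LZZ} to detect coarse embeddability inside $C^*_u(X)$. The sampling argument uses the ground state transform and the Allegretto--Piepenbrink principle for graphs (see \cite{KLW}); we prove what we need of them.

Section \ref{sec: prelim} collects preliminaries, and Section \ref{sec: Schur} contains the sampling result. The two directions of Theorem \ref{thm: main} are proved in Sections \ref{sec: necessity} and \ref{sec: sufficiency}, the latter together with Theorem \ref{thm: sparsification}. Section \ref{sec: applications} treats products and vertex-transitive graphs.

\section{Preliminaries}\label{sec: prelim}

We may assume that $X$ is infinite and that $d$ is integer-valued. Fix a base point $o$, put $N_R=\sup_x\#B(x,R)$, and write $\N_R(Y)$ for the closed $R$-neighbourhood of $Y$. A sequence of disjoint finite sets $W_j$ is \emph{sparse} if $d(W_j,\bigcup_{i\ne j}W_i)\to\infty$. Any sequence of finite sets whose distance from $o$ tends to infinity has a sparse subsequence.

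For a matrix $a$ we write $a_Y=\chi_Ya\chi_Y$, and $a_+$ denotes the positive part of a self-adjoint operator $a$. The entrywise product is denoted by $\circ$. Bounded functions act as diagonal matrices, and $D_\zeta$ is the diagonal matrix of a vector $\zeta$. If $\prop(a)\le R$, then $\|a\|\le N_R\sup|a(x,y)|$. Hence, if $\zeta$ is finitely supported and $\phi,\phi'$ are $(R,\ve)$-close on $\supp\zeta$, then
\begin{equation}\label{eq: close}
|\Tr(D_\zeta(\phi-\phi')D_\zeta^*a)|\le\ve N_R\|a\|\|\zeta\|^2 .
\end{equation}

\subsection{Ideals of uniform Roe algebras}

An ideal is geometric if its finite propagation elements are dense in it. This is the case for any ideal generated by projections $\chi_B$, and a geometric ideal $I$ equals $I(U(I))$ \cite{CW04}. The ghostly ideal $\wt I(U)$ consists of those $S\in C^*_u(X)$ such that, for every $\delta>0$, the closure in $\beta X$ of $\{x\mid |S(x,y)|\ge\delta\text{ for some }y\}$ lies in $U$. In particular $\G=\wt I(X)$. One always has $J\subseteq\wt I(U(J))$ \cite[Theorem 4.4]{WZ}, and every nonzero ideal contains $\K$.

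If $\K\subseteq J\subseteq\G$, then $U(J)=X$, so $J$ is standard exactly when $J=I\cap\G$ with $I$ geometric. This gives $(1)\Rightarrow(2)$ in Theorem \ref{thm: main}.

\begin{Lem}\label{lem: cutoff}
Let $\K\subseteq J\subseteq\G$ be standard, $T\in J$ and $\eta>0$. There is $B\subseteq X$ with $\|T\chi_{X\setminus B}\|\le\eta$ and $\chi_{\N_r(B)}\G\subseteq J$ for every $r$.
\end{Lem}

\begin{proof}
Write $J=I\cap\G$. As $I$ is geometric, \cite[Lemma 3.3]{GQW} gives $B$ with $\chi_B\in I$ and $\|T\chi_{X\setminus B}\|\le\eta$. The set $\N_r(B)$ is a finite union of images of subsets of $B$ under partial translations, so $\chi_{\N_r(B)}\in I$.
\end{proof}

For a sequence of subsets $Y_j\subseteq X$, the set
$$\V(Y_j)=\{T\in C^*_u(X)\mid \lim_j\|T\chi_{\N_r(Y_j)}\|=0\text{ for every }r\}$$
is an ideal, since it is closed and stable under multiplication by $\IC_u[X]$ on both sides.

\begin{Lem}\label{lem: ghost}
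Let $a\in\IC_u[X]$ be self-adjoint. If $\|(a_{\N_r(Y_j)})_+\|\to0$ for every $r$, then $a_+\in\V(Y_j)$. In particular, if $\|(a_{B(x,r)})_+\|\to0$ as $x\to\infty$ for every $r$, then $a_+\in\G$.
\end{Lem}

\begin{proof}
If $p$ is a polynomial of degree $m$ and $s=r+m\prop(a)$, then $p(a)\chi_{\N_r(Y)}=p(a_{\N_s(Y)})\chi_{\N_r(Y)}$. Now approximate $t\mapsto\max(t,0)$ uniformly on $[-\|a\|,\|a\|]$ by polynomials.
\end{proof}

\subsection{Weights}

A \emph{weight} is a finitely supported measure on $X$ of total mass at most $1$. The next lemma is a level set argument of a kind familiar from weighted hyperfiniteness (compare \cite{Elek}).

\begin{Lem}\label{lem: weights}
Let $\eta\in(0,1)$ and $R\ge1$.
\begin{itemize}
\item[(1)] Put $L(r)=2^rN_r/\eta$. For every weight $\mu$ there is $W\subseteq\supp\mu$ with $\mu(X\setminus W)\le\eta$ and $\mu(y)\le L(d(x,y))\mu(x)$ for all $x\in W$ and $y\in X$.
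\item[(2)] There is a constant $L_0$ such that for every weight $\mu$ there is $Y\subseteq\supp\mu$ with $\mu(X\setminus Y)\le\eta$ and $\mu(y)\le L_0\mu(x)$ whenever $x,y$ lie in the same $R$-component of $Y$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) The points $x$ with $L(r)\mu(x)<\mu(y)$ for some $y\in B(x,r)$ have total mass at most $N_r/L(r)=2^{-r}\eta$. Remove them for each $r\ge1$.

(2) Apply (1) with $\eta/2$. On $W$, the level $\lfloor\log\mu(x)/\log L(R)\rfloor$ changes by at most $1$ between points at distance at most $R$. Fix an integer $m\ge2/\eta$ and remove the lightest residue class of levels modulo $m$. Then $L_0=L(R)^m$ works.
\end{proof}

\begin{Lem}\label{lem: Grothendieck}
Let $T\ge0$ and let $\mu$ be a nonzero weight. Suppose that $\langle T\zeta,\zeta\rangle\le\delta$ whenever $|\zeta|^2\le\mu$. Then there is $Y\subseteq\supp\mu$ with $\mu(Y)\ge\mu(X)/2$ and $\|T_Y\|\le4\delta/\mu(X)$.
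\end{Lem}

\begin{proof}
By the little Grothendieck theorem \cite[Section 5]{Pis}, for a linear map $u$ from $\ell^\infty(\supp\mu)$ to a Hilbert space there is a probability measure $\theta$ with $\|uf\|^2\le2\|u\|^2\sum|f|^2\theta$ for all $f$. Apply this to $uf=T^{1/2}(f\sqrt\mu)$, and let $Y$ be the part of $\supp\mu$ where $\theta\le2\mu/\mu(X)$.
\end{proof}

\section{Schur multipliers preserve ideals}\label{sec: Schur}

Let $\M_k$ be the set of matrices of propagation at most $k$ with entries of modulus at most $1$. For a bounded kernel $\phi$, let $C_k(\phi)$ be the closed convex hull of $\{b\phi b^*\mid b\in\M_k\}$ in the topology of entrywise convergence. Both $\M_k$ and $C_k(\phi)$ are compact in this topology. Random sampling approximates an element of $C_k(\phi)$ by a finite average near most points of $X$. In this section we show that this can be done near all points at once.

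\begin{Pro}\label{pro: sampling}
Let $z\in C_k(\phi)$ and $R,\ve>0$. There are $b_1,\dots,b_m\in\M_k$ such that $z$ is $(R,\ve)$-close on $X$ to $\frac1m\sum_ib_i\phi b_i^*$.
\end{Pro}

\begin{proof}
It suffices to obtain the error $5\ve$. For a kernel $\phi'$ let $\phi'[x]=\phi'(x,\cdot)\in\ell^2(B(x,R))$. After rescaling $\phi$, we may assume that $\|(b\phi b^*)[x]\|\le1$ for all $b\in\M_k$ and all $x$. Fix an integer $N\ge\ve^{-2}$. For $\mathbf b\in(\M_k)^N$ put
$$e_{\mathbf b}(x)=\Big\|z[x]-\frac1N\sum_{i=1}^N(b_i\phi b_i^*)[x]\Big\|\in[0,2].$$
This is continuous in $\mathbf b$ and depends only on the rows of $\mathbf b$ indexed by $B(x,R)$. Given a finite set $Q$, approximate $z$ near $Q$ by a convex combination and draw the $b_i$ independently from it. The variance of the average is at most $1/N$, so we obtain a random $\mathbf b$ with
\begin{equation}\label{eq: sample}
\IE\,e_{\mathbf b}(x)\le2\ve\qquad(x\in Q).
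\end{equation}

Join $x$ and $y$ by an edge if $0<d(x,y)\le R$, and let $A$ be the adjacency operator of this graph. Put $L=5N_R$ and $\Lambda=8L^3/\ve$. For a function $w:X\to(0,\infty)$ put $h_w=Aw/w\ge0$.

\smallskip
\emph{Claim. If $h_w\le L$, then there are $\mathbf b$ and $w':X\to(0,\infty)$ with $e_{\mathbf b}\le4\ve+\Lambda(h_w-h_{w'})$ on $X$.}
\smallskip

Note that $w(y)\le Lw(x)$ for every edge $\{x,y\}$. Let $\mathbf b$ minimize $\sum_{B(o,n)}w^2e_{\mathbf b}$, and let $\N_R(Q)\subseteq B(o,n)$. By \eqref{eq: sample} some $\mathbf b'$ satisfies $\sum_Qw^2e_{\mathbf b'}\le2\ve\sum_Qw^2$. Replace the rows of $\mathbf b$ indexed by $Q$ with those of $\mathbf b'$. Except at endpoints of edges in $\partial Q$, the new error equals $e_{\mathbf b'}$ on $Q$ and $e_{\mathbf b}$ off $Q$. Minimality therefore gives
\begin{equation}\label{eq: ground}
\sum_Qw^2e_{\mathbf b}\le2\ve\sum_Qw^2+4L\sum_{\{x,y\}\in\partial Q}w(x)w(y).
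\end{equation}
Letting $n\to\infty$ and taking a cluster point, we obtain one $\mathbf b$ satisfying \eqref{eq: ground} for all finite $Q$.

Let $g\ge0$ be finitely supported and put $\zeta=gw$. Integrate \eqref{eq: ground} over the level sets $Q=\{g^2>t\}$, and use
$$4L|g(x)^2-g(y)^2|\le\frac\ve L\big(g(x)^2+g(y)^2\big)+\Lambda\big(g(x)-g(y)\big)^2 .$$
Summed over all edges with coefficients $w(x)w(y)$, the expressions $g(x)^2+g(y)^2$ and $(g(x)-g(y))^2$ give $\langle h_w\zeta,\zeta\rangle$ and $\langle(h_w-A)\zeta,\zeta\rangle$ respectively. Thus
$$\langle e_{\mathbf b}\zeta,\zeta\rangle\le3\ve\|\zeta\|^2+\Lambda\langle(h_w-A)\zeta,\zeta\rangle .$$
Since $\langle A\zeta,\zeta\rangle\le\langle A|\zeta|,|\zeta|\rangle$, this extends to all $\zeta\in\ell^2(X)$. So the bounded function $v=h_w+(4\ve-e_{\mathbf b})/\Lambda$ satisfies $v-A\ge\ve/\Lambda$ as an operator.

For large $t$ we have $(v-A)^{-1}=\sum_{j\ge0}t^{-j-1}(t-v+A)^j$, and every term has nonnegative entries. Choose a strictly positive $u\in\ell^2(X)$ and put $w'=(v-A)^{-1}u$. Then $w'>0$ and $Aw'\le vw'$. Hence $h_{w'}\le v$, which is the Claim.

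Now start from $w_0=1$, for which $h_{w_0}\le N_R$, and apply the Claim $M=\lceil\Lambda N_R/\ve\rceil$ times. This is allowed, because $h_{w_j}\le N_R+4\ve j/\Lambda\le L$ for $j<M$. The inequalities telescope to
$$\frac1M\sum_{j<M}e_{\mathbf b_j}\le4\ve+\frac{\Lambda N_R}M\le5\ve .$$
By the triangle inequality, the $MN$ matrices occurring in $\mathbf b_0,\dots,\mathbf b_{M-1}$ are as required.
\end{proof}

\begin{Thm}\label{thm: Schur}
For $T\in C^*_u(X)$ and $k\ge0$, one has $C_k(T)\subseteq\langle T\rangle$. Moreover, $\phi\circ T\in\langle T\rangle$ for every Schur multiplier $\phi$.
\end{Thm}

\begin{proof}
Let $z\in C_k(T)$, and choose $T'\in\IC_u[X]$ with $\|T-T'\|\le\delta$. Replacing $T$ by $T'$ in convex combinations converging to $z$, and taking a cluster point, gives $z'\in C_k(T')$ with $\|z-z'\|\le N_k^2\delta$. Elements of $C_k(T')$ have propagation at most $2k+\prop(T')$. So Proposition \ref{pro: sampling} shows that $z'$ is a norm limit of finite averages of operators $bT'b^*$. Hence $z$ is within $2N_k^2\delta$ of $\langle T\rangle$, and $\delta$ is arbitrary.

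Every Schur multiplier has the form $\langle u_x,v_y\rangle$ for bounded families of vectors in a Hilbert space (see \cite{Pis}). By polarization we may thus assume that $\phi$ is positive definite. Write $\phi(x,y)=\IE f(x)\overline{f(y)}$ for a centred Gaussian process $f$, and let $f_s=f\chi_{\{|f|\le s\}}$. Then $\IE f_sTf_s^*\in s^2C_0(T)\subseteq\langle T\rangle$. These operators converge in norm to $\phi\circ T$ as $s\to\infty$, because $\sup_x\IE|f(x)-f_s(x)|^2\to0$.
\end{proof}

\section{Standard ideals force the dichotomy}\label{sec: necessity}

In this section we assume that every ideal between $\K$ and $\G$ is standard. Fix a positive definite kernel $\psi$ with unit diagonal, an integer $R\ge1$ and $\ve\in(0,1)$. We first prove a convex form of the dichotomy. Here $\mathrm{Id}$ denotes the identity matrix.

\begin{Pro}\label{pro: convex}
There are $n\in\IN$, $g:X\to[0,1]$, $\phi_0\in C_n(\mathrm{Id})$ and $\phi_1\in C_n(\psi)$ such that, on $X\setminus B(o,n)$, the kernel $n\phi_0$ is $(R,\ve)$-close to $g\psi$ and the kernel $n\phi_1$ is $(R,\ve)$-close to $(1-g)\one$.
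\end{Pro}

\begin{proof}
Suppose not. For each $n$ the triples $(g,\phi_0,\phi_1)$ form a compact convex set, so the failure is witnessed on finitely many entries. Hahn--Banach separation gives finitely supported matrices $p_n,q_n$ of propagation at most $R$, supported outside $B(o,n)$, with $\sum_{x,y}(|p_n(x,y)|+|q_n(x,y)|)=1$ and
\begin{equation}\label{eq: dual}
\re\Tr\big((g\psi-n\phi_0)p_n\big)+\re\Tr\big(((1-g)\one-n\phi_1)q_n\big)\ge\ve
\end{equation}
for all triples. Define a probability measure $\mu_n$ and a unit vector $\xi_n=\sqrt{\mu_n}$ by
$$\mu_n(x)=\frac12\sum_y\big(|p_n(x,y)|+|p_n(y,x)|+|q_n(x,y)|+|q_n(y,x)|\big).$$
Write $\frac12(p_n+p_n^*)=D_{\xi_n}a_nD_{\xi_n}$ and $\frac12(q_n+q_n^*)=D_{\xi_n}a_n'D_{\xi_n}$, with $a_n,a'_n$ supported on $\supp\mu_n$. These are self-adjoint contractions by the Schur test. Taking $g=0$ and one of $\phi_0,\phi_1$ equal to $0$ in \eqref{eq: dual}, we get
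\begin{equation}\label{eq: negative}
\Tr(D_{\xi_n}\phi_0D_{\xi_n}a_n)\le\frac1n,\qquad\Tr(D_{\xi_n}\phi_1D_{\xi_n}a_n')\le\frac1n
\end{equation}
for all $\phi_0\in C_n(\mathrm{Id})$ and $\phi_1\in C_n(\psi)$. Averaging over conjugates of $\psi$ by random diagonal signs shows that $C_n(\mathrm{Id})\subseteq C_n(\psi)$.

\emph{Step 1: two ghosts.} Put $\eta=\ve/10$, and let $W_n^0$ be the set given by Lemma \ref{lem: weights}(1) for $\mu_n$. For $1\le r\le n$, take a maximal family of disjoint sets $F\subseteq W_n^0$ of diameter at most $r$, each supporting a unit vector $\zeta_F$ with $\langle a_n\zeta_F,\zeta_F\rangle>1/r$. Put $m_F=\min_F\mu_n$. Let $b$ have the column $\sqrt{m_F}\,\zeta_F/\xi_n$ at one point of each $F$, and zero columns elsewhere. Then $b\in\M_n$, and \eqref{eq: negative} with $\phi_0=bb^*$ gives $\sum_Fm_F\le r/n$. Hence $\mu_n(\bigcup F)\le rN_rL(r)/n$. The same argument applies to $a_n'$.

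Let $r=r_n\to\infty$ so slowly that this bound is eventually at most $\eta$, and remove both families from $W_n^0$. The remaining set $W_n$ satisfies $\mu_n(X\setminus W_n)\le3\eta$. The compressions of $a_n$ and $a_n'$ to subsets of $W_n$ of diameter at most $r_n$ are bounded above by $1/r_n$. Pass to a subsequence along which $(W_n)$ is sparse, and put
$$a=\bigoplus_n(a_n)_{W_n},\qquad a'=\bigoplus_n(a'_n)_{W_n}.$$
By Lemma \ref{lem: ghost}, $a'_+\in\G$, and $(a_G)_+\in\G$ for every $G\subseteq X$.

\emph{Step 2: an ideal.} Let $\omega$ be a non-principal ultrafilter on the subsequence. Put $\rho_n=(D_{\xi_n}\psi D_{\xi_n})_{W_n}$, and let $\pi$ be the GNS representation of the positive functional $\varphi=\lim_\omega\Tr(\rho_n\,\cdot\,)$. The ideal $J=\G\cap\ker\pi$ contains $\K$.

For $b\in\IC_u[X]$, the matrices $b_n=D_{\xi_n}^{-1}b_{W_n}D_{\xi_n}$ have propagation at most $\prop(b)$ and entries bounded by $\|b\|L(\prop(b))^{1/2}$. So sparseness and \eqref{eq: negative} give
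$$\varphi(b^*a'b)=\lim_\omega\Tr(D_{\xi_n}b_n\psi b_n^*D_{\xi_n}a_n')\le0 .$$
Thus $\pi(a')\le0$, that is, $a_+'\in J$.

\emph{Step 3: the contradiction.} Apply Lemma \ref{lem: cutoff} to $a'_+\in J$ and $\eta$ to get a set $B$. The shells $\N_{(i+1)R}(B)\setminus\N_{iR}(B)$ are disjoint, so one of them has mass at most $\eta$ for $\lim_\omega\mu_n$. For this $i$ put $G=\N_{iR}(B)$ and $\zeta_n=\chi_{W_n\setminus G}\,\xi_n$.

Use \eqref{eq: dual} with $g=\chi_G$ and $\phi_0=\phi_1=0$. The entries with both indices in $G\cap W_n$ contribute $\Tr(\rho_na_G)$, and those with both indices in $W_n\setminus G$ contribute $\langle a'\zeta_n,\zeta_n\rangle$. Every other entry has an index in the shell or outside $W_n$, so in the limit these contribute at most $2(\eta+3\eta)$. Therefore
$$\ve\le\varphi(a_G)+\lim_\omega\langle a'\zeta_n,\zeta_n\rangle+8\eta .$$
The first term is at most $0$, since $(a_G)_+\in\chi_G\G\subseteq J$. The second is at most $\|a'_+\chi_{X\setminus B}\|\le\eta$. This gives $\ve\le9\eta$, which is false.
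\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem \ref{thm: main}]
By Proposition \ref{pro: sampling}, at the cost of replacing $\ve$ by $2\ve$ we may assume in Proposition \ref{pro: convex} that $\phi_0$ and $\phi_1$ are finite averages of kernels $bb^*$ and $b\psi b^*$. Since $\phi_1$ is hermitian, $|g(x)-g(y)|\le4\ve$ for $x,y\notin B(o,n)$ with $d(x,y)\le R$.

Put $B_0=\{g\ge1/2\}\setminus B(o,n)$ and $B=B_0\cup B(o,n)$. Multiply $n\phi_1$ on both sides by $\chi_{X\setminus B}(1-g)^{-1/2}$. The result has the form required in (b) and is $(R,12\ve)$-close to $\one$ on $X\setminus B$. Likewise, multiplying $n\phi_0$ on both sides by $\chi_{B_0}g^{-1/2}$ gives a positive $\kappa_0\in\IC_u[X]$ which is $(R,12\ve)$-close to $\psi$ on $B_0$.

Finally, choose $\theta:X\to[0,\pi/2]$ equal to $0$ on $B(o,n)$ and to $\pi/2$ outside a finite set, with $|\theta(x)-\theta(y)|\le\ve$ for $d(x,y)\le R$. Then
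$$\kappa=(\cos\theta)\psi(\cos\theta)+(\sin\theta)\kappa_0(\sin\theta)$$
is a positive element of $\IC_u[X]$ which is $(R,13\ve)$-close to $\psi$ on $B$.
\end{proof}

\section{Classification of ideals under the dichotomy}\label{sec: sufficiency}

We deduce the remaining implication of Theorem \ref{thm: main}, and also Theorem \ref{thm: sparsification}, from one intermediate property.

\subsection{A separation property}

Fix a positive contraction $T\in C^*_u(X)$ and $R\ge1$. Let $\A_k$ be the set of self-adjoint contractions $a$ of propagation at most $R$ such that $a_F\le0$ for every set $F$ of diameter at most $k$. For a finitely supported positive matrix $\rho$, let $\mu_\rho$ be its diagonal, and put
$$\tau_k(\rho)=\max_{b\in\M_k}\Tr(\rho\,bTb^*),\qquad\beta_k(\rho)=\max_{a\in\A_k}\Tr(\rho a)-k\,\tau_k(\rho).$$
Call $\rho$ \emph{$(k,c)$-bad}, where $c>0$, if it is supported outside $B(o,k)$, $\Tr\rho\le1$ and $\beta_k(\rho)\ge c$. In that case $\tau_k(\rho)\le1/k$. Informally, a bad matrix detects a ghost but hardly detects $\langle T\rangle$.

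We record three inequalities. For disjoint sets $F_l$, testing against $b=\sum_l\pm\chi_{F_l}b_l$ with random signs gives
\begin{equation}\label{eq: tau}
\sum_l\tau_k(\rho_{F_l})\le\tau_k(\rho).
\end{equation}
If $\Tr\rho\le1$, then $\rho-\rho_Z$ has trace norm at most $2\mu_\rho(X\setminus Z)^{1/2}$ by the Cauchy--Schwarz inequality. So if $Z$ is the union of sets $F_l$ at mutual distances greater than $R$, then
\begin{equation}\label{eq: cut}
\sum_l\beta_k(\rho_{F_l})\ge\beta_k(\rho)-2\mu_\rho(X\setminus Z)^{1/2}.
\end{equation}
Finally, $\A_k$ is closed under compressions and under direct sums over disjoint sets, and $\tau_k$ is subadditive. So for matrices $\rho_l$ with disjoint supports,
\begin{equation}\label{eq: sum}
\beta_k\Big(\sum_l\rho_l\Big)\ge\sum_l\beta_k(\rho_l).
\end{equation}

\begin{Def}
The space $X$ has the \emph{separation property} if for all $T$ and $R$ as above and all $c\in(0,1)$ there is $c'>0$ such that the following holds. For every $\eta>0$ there is $k$ such that each $(k,c)$-bad matrix $\rho$ admits a set $Y$ with $\mu_\rho(Y)\ge c'$ and $\|T_Y\|\le\eta$.
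\end{Def}

A convex combination of bad matrices need not be bad. The next lemma is a substitute.

\begin{Lem}\label{lem: packing}
For $c\in(0,1)$ there is $c_1\in(0,1)$, independent of $k$, with the following property. If $\mu$ is a convex combination of the diagonals of $(k,c)$-bad matrices $\rho_i$, then there is a $(k,c_1)$-bad matrix $\rho$ with $\mu_\rho\le\mu$.
\end{Lem}

\begin{proof}
Put $\eta=c^2/48$. Let $L_0$ be as in Lemma \ref{lem: weights}(2), and let $Y$ and $Y_i$ be the sets it gives for $\mu$ and $\mu_{\rho_i}$. Call a nonzero positive matrix $\sigma$ \emph{admissible} if $\beta_k(\sigma)\ge\frac c2\Tr\sigma$ and $L_0^{-2}\mu\le\mu_\sigma\le\mu$ on $\supp\mu_\sigma$. Take a maximal family of admissible matrices with disjoint supports. Let $\rho$ be their sum and $Z=\supp\mu_\rho$. If $\mu(Z)\ge\eta$, then \eqref{eq: sum} gives $\beta_k(\rho)\ge c_1:=c\eta/(2L_0^2)$, as required.

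Otherwise $\mu(Z\cup(X\setminus Y))<2\eta$, so the same holds for some $\mu_{\rho_i}$. The complement of $Y'=(Y\cap Y_i)\setminus Z$ then has $\mu_{\rho_i}$-mass at most $3\eta$. By \eqref{eq: cut}, some $R$-component $F$ of $Y'$ satisfies $\beta_k((\rho_i)_F)\ge\frac c2\Tr(\rho_i)_F$. On $F$ the ratio $\mu/\mu_{\rho_i}$ varies by a factor of at most $L_0^2$. So a multiple of $(\rho_i)_F$ is admissible, contradicting maximality.
\end{proof}

\begin{Pro}\label{pro: separation}
If $X$ has the separation property, then every ideal of $C^*_u(X)$ is standard.
\end{Pro}

\begin{proof}
The zero ideal is standard. Let $J\ne0$ and $U=U(J)$. Let $I$ be the geometric ideal generated by all $\chi_B$ with $\chi_B\wt I(U)\subseteq J$. Then $U(I)\supseteq U$ and $I\cap\wt I(U)=I\cdot\wt I(U)\subseteq J$. As $J\subseteq\wt I(U)$, it remains to show that every positive contraction $T\in J$ lies in $I$. Fix such a $T$ and $\ve>0$.

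For $m\ge2$ take $R=m$ and $c=1/m$. Let $c_1$ be given by Lemma \ref{lem: packing}, and let $c_m'$ be the constant in the separation property for $c_1$. Put $\eta_m=2^{-m}\ve c_m'$, and let $k_m$ correspond to $\eta_m$. The set
$$\Gamma_m=\{g:X\to[0,1]\mid T^{1/2}gT^{1/2}\le\eta_m\}$$
is convex and compact for pointwise convergence, and it contains $\chi_Y$ whenever $\|T_Y\|\le\eta_m$. So for each convex combination $\mu$ of diagonals of $(k_m,1/m)$-bad matrices, some $g\in\Gamma_m$ has $\sum g\mu\ge c_m'$. By the minimax theorem, a single $g_m\in\Gamma_m$ works for all of them. Put
$$B=\Big\{x\in X\ \Big|\ \sum_{m\ge2}g_m(x)/c_m'<1\Big\}.$$
Then $T^{1/2}\chi_{X\setminus B}T^{1/2}\le\ve$, so $\|T-T\chi_B\|\le\sqrt\ve$. Moreover, for each $m$, no $(k_m,1/m)$-bad matrix is supported in $B$. We finish by showing that $\chi_B\wt I(U)\subseteq J$.

It suffices to show that every positive contraction $S=S_B\in\wt I(U)$ lies in $J$. Suppose that $s=\|S+J\|>0$. Choose $m\ge10/s$ and a self-adjoint $S'$ of propagation at most $R=m$ with $\|S-S'\|\le s/10$. Put $k=k_m$ and
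$$Y=\{x\in B\setminus B(o,k)\mid S(x,x)<s/(10N_k)\}.$$
Since $S\in\wt I(U)$ and $\K\subseteq J$, we have $\chi_{B\setminus Y}\in J$, and so $S-S_Y\in J$. If $F\subseteq Y$ has diameter at most $k$, then $\|S_F\|\le\Tr S_F\le s/10$. Hence $a=(S'-s/5)_Y$ belongs to $\A_k$.

No finitely supported positive matrix $\rho$ of trace one on $Y$ is bad. So for each such $\rho$ there is $z\in C_k(T)$ with $\Tr(\rho(a-kz))\le1/m$. By the minimax theorem and compactness of $C_k(T)$, a single $z$ works for all $\rho$, that is, $a\le kz_Y+1/m$. Theorem \ref{thm: Schur} gives $z\in J$. Now
$$0\le S_Y\le a+3s/10\le kz_Y+4s/10,$$
whence $s\le4s/10$, a contradiction.
\end{proof}

\subsection{Two sufficient conditions}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem \ref{thm: main}]
We verify the separation property with $c'=c^2/128$. If it fails for some $\eta$, there are $(k_j,c)$-bad matrices $\rho_j$, with $k_j\to\infty$, admitting no set $Y$ as required. Compress each $\rho_j$ to the set $W_j$ given by Lemma \ref{lem: weights}(1) with parameter $c^2/16$, keeping the name $\rho_j$. By \eqref{eq: cut} it is now $(k_j,c/2)$-bad. We may assume that $(W_j)$ is sparse.

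Put $\mu_j=\mu_{\rho_j}$, $\xi_j=\sqrt{\mu_j}$ and $W=\bigcup_jW_j$. Let $\psi$ be the direct sum of the kernels $D_{\xi_j}^{-1}\rho_jD_{\xi_j}^{-1}$ on $W_j$ and the identity on $X\setminus W$. It is positive definite with unit diagonal. Let $0<\delta\le c/4$, and choose $R'\ge R$ and a self-adjoint contraction $T'$ of propagation at most $R'$ with $\|T-T'\|\le\delta$.

Apply the dichotomy to $\psi$, $R'$ and $\delta/(2N_{R'})$ to get $B$, $\kappa$ and $a_1,\dots,a_m$. Approximating $\kappa^{1/2}$ in norm, we find $u\in\IC_u[X]$ such that $uu^*$ is $(R',\delta/N_{R'})$-close to $\psi$ on $B$. The columns of $u$ have supports of bounded diameter. So for large $j$ and all $a\in\A_{k_j}$ we have $\Tr(D_{\xi_j}(uu^*)_BD_{\xi_j}a)\le0$, and hence $\Tr((\rho_j)_Ba)\le\delta$ by \eqref{eq: close}. By \eqref{eq: cut}, $\delta\ge c/2-2\mu_j(X\setminus B)^{1/2}$. Thus
\begin{equation}\label{eq: mass}
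\mu_j(X\setminus B)\ge c^2/64\qquad\text{for large }j .
\end{equation}

Now let $|\zeta|^2\le\chi_{X\setminus B}\,\mu_j$. We have $\langle T\zeta,\zeta\rangle=\Tr(D_\zeta\one D_\zeta^*T)$. Replace $T$ by $T'$, apply (b) and \eqref{eq: close}, and return to $T$. This gives
$$\langle T\zeta,\zeta\rangle\le4\delta+\sum_{i=1}^m\Tr(D_\zeta a_i\psi a_i^*D_\zeta^*T).$$
For large $j$, sparseness yields
$$D_\zeta a_i\psi a_i^*D_\zeta^*=b^*\rho_jb+D_\zeta a_i\chi_{X\setminus W}a_i^*D_\zeta^*,\qquad b^*=D_\zeta a_i\chi_{W_j}D_{\xi_j}^{-1}.$$
By the choice of $W_j$, the propagation and the entries of $b$ are bounded independently of $j$ and $\zeta$. The second summand is at most $\|a_i\|^2D_{\xi_j}^2$, and $\Tr(D_{\xi_j}^2T)\le\tau_{k_j}(\rho_j)$ by \eqref{eq: tau} applied to singletons. So the sum over $i$ is bounded by a constant times $\tau_{k_j}(\rho_j)\le1/k_j$.

For large $j$ we conclude that $\langle T\zeta,\zeta\rangle\le5\delta$ for all such $\zeta$. Lemma \ref{lem: Grothendieck} and \eqref{eq: mass} give a set $Y$ with $\mu_j(Y)\ge c^2/128$ and $\|T_Y\|\le1280\,\delta/c^2$. For small $\delta$ this is a contradiction. Proposition \ref{pro: separation} completes the proof.
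\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sparsification}]
We verify the separation property with $c'=c^2/64$. Given $\eta$, choose $R'\ge R$ such that $T$ is within $\eta/4$ of an operator of propagation at most $R'$. Let $\Y$ be the family for $R'$ and $\ve=c^2/16$.

We claim that, for large $k$, each $(k,c/4)$-bad matrix $\sigma$ supported in a member of $\Y$ admits a set $Y\subseteq\supp\mu_\sigma$ with $\mu_\sigma(Y)\ge c/16$ and $\|T_Y\|\le\eta/2$. Otherwise take counterexamples $\sigma_j$ with $k_j\to\infty$ and with sparse supports $W_j$. Choose $a_j\in\A_{k_j}$ supported on $W_j$ with $\Tr(\sigma_ja_j)\ge c/4$. By Lemma \ref{lem: ghost}, $\bigoplus_j(a_j)_+$ is a ghost. So the spectral projections $e_j$ of $a_j$ for $(c/8,\infty)$ have rank bounded by some $K$.

Since $\Tr(\sigma_je_j)\ge c/8$, the $K$ largest eigenvalues of $\sigma_j$ add up to at least $c/8$. Thus $\sigma_j\ge\sum_{l\le K}\theta_l\theta_l^*$ for vectors $\theta_l$ such that $\mu=\sum_l|\theta_l|^2$ has mass at least $c/8$. Any $\zeta$ with $|\zeta|^2\le\mu$ equals $\sum_lf_l\theta_l$, where $f_l=\zeta\overline{\theta_l}/\mu$ has modulus at most $1$. As $\langle Tf_l\theta_l,f_l\theta_l\rangle\le\tau_{k_j}(\sigma_j)\le1/k_j$, we get $\langle T\zeta,\zeta\rangle\le K^2/k_j$. For large $j$, Lemma \ref{lem: Grothendieck} now supplies a suitable set $Y$. This contradiction proves the claim.

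Let $\rho$ be $(k,c)$-bad. Choose $Z\subseteq\supp\mu_\rho$ with $\mu_\rho(X\setminus Z)\le c^2/16$ whose $R'$-components $F_l$ lie in members of $\Y$. By \eqref{eq: cut}, $\sum_l\beta_k(\rho_{F_l})\ge c/2$. Since $\beta_k\le\Tr$, the components with $\beta_k(\rho_{F_l})\ge\frac c4\Tr\rho_{F_l}$ have total mass at least $c/4$. Apply the claim to each such $\rho_{F_l}/\Tr\rho_{F_l}$, and let $Y$ be the union of the resulting sets. Then $\mu_\rho(Y)\ge c^2/64$. These sets are more than $R'$ apart, so $\|T_Y\|\le\eta/2+2\cdot\eta/4=\eta$.
\end{proof}

\section{Products and vertex-transitive graphs}\label{sec: applications}

\subsection{Products}

\begin{proof}[Proof of Theorem \ref{thm: products}]
Give $X\times Y$ the $\ell^1$-metric, and suppose that it satisfies the kernel dichotomy. By \cite[Theorem 1.3]{RW}, both factors carry non-compact ghosts. Functional calculus gives positive ghost contractions $S$ on $X$ and $S'$ on $Y$ of essential norm $1$. Put $\delta=1/100$, and choose $R$ so that both are within $\delta$ of contractions of propagation at most $R$.

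Let $\psi((x,y),(x',y'))$ be $1$ if $y=y'$ and $0$ otherwise. Apply the dichotomy to $\psi$, $R$ and $\ve=\delta/N_R$, with $N_R$ computed in $X\times Y$. Consider the slices
$$B_y=\{x\mid(x,y)\in B\},\qquad B^x=\{y\mid(x,y)\notin B\}.$$
Restrict $\kappa$ to $B_y\times\{y\}$, and restrict $\sum a_i\psi a_i^*$ to $\{x\}\times B^x$. In both cases we obtain a positive definite kernel $\phi$ on the slice which is $(R,\ve)$-close to $\one$ and has propagation bounded independently of the slice.

For $Z\subseteq B_y$, Schur multiplication by $\phi$ has norm at most $2$, so $\|S_Z-\phi\circ S_Z\|\le4\delta$. As $S$ is a ghost, there is a finite set $F$, independent of $y$, such that $\|\phi\circ S_Z\|\le\delta$ for $Z=B_y\setminus F$. So $\|S_Z\|\le5\delta$ for this $Z$. Choose a unit vector $\xi$ supported outside $F$ with $\|S\xi-\xi\|\le\delta$. Then
$$\|\chi_{B_y}\xi\|\le\delta+\sqrt{5\delta}<1/2\qquad\text{for all }y.$$
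In the same way there is a unit vector $\xi'\in\ell^2(Y)$ with $\|\chi_{B^x}\xi'\|<1/2$ for all $x$. By Fubini's theorem, the probability measure $|\xi|^2\times|\xi'|^2$ gives mass at most $1/4$ both to $B$ and to its complement. This is absurd, so Theorem \ref{thm: main} gives the first assertion.

If $X=\bigsqcup_nX_n$ lacks Property A, the same argument applies to the subspace $\bigsqcup_nX_n\times X_n$ of $X\times X$: take $S=S'$ block-diagonal, and $\xi=\xi'$ supported in one distant block. If $X$ has Property A, then so does this subspace, and all its ideals are geometric \cite{CW05}, hence standard.
\end{proof}

\subsection{Vertex-transitive graphs}

Let $X=\bigsqcup_nX_n$ be as in Theorem \ref{thm: transitive}, with degrees at most $D$ and Laplacians $\Delta_n$. A \emph{translate} of a subset of $X_n$ is its image under an automorphism of $X_n$. Conjugating the blocks of a block-diagonal ghost by automorphisms gives a ghost again. Write $\xi_F=(\#F)^{-1/2}\chi_F$. We use Cheeger's inequality in the following form: if $Z\subseteq X_n$ contains no $\ve$-F\o lner set, then $\langle\Delta_n\zeta,\zeta\rangle\ge\frac{\ve^2}{2D}\|\zeta\|^2$ for all $\zeta\in\ell^2(Z)$.

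An $\ve$-F\o lner set $Q\subseteq X_n$ yields a \emph{random tiling} in the usual way. Choose independent uniform automorphisms $\gamma_1,\gamma_2,\dots$, and assign each vertex to the first translate $\gamma_iQ$ containing it. A uniform translate contains a given vertex with probability $\#Q/\#X_n$, and it contains exactly one end of a given edge with probability at most $2\#\partial Q/\#X_n$. Hence
\begin{equation}\label{eq: tiling}
\mathbb P(x\text{ and }y\text{ lie in different tiles})\le2\ve\,d(x,y).
\end{equation}
In the next two lemmas, $n$ ranges over an infinite set $M\subseteq\IN$.

\begin{Lem}\label{lem: Folner}
Suppose that all ideals are standard. Let $F_n\subseteq X_n$ be nonempty sets, and suppose that some positive $S\in\G$ has $\inf_n\langle S\xi_{F_n},\xi_{F_n}\rangle>0$. Then for every $\ve>0$ there is $r$ such that $X_n\cap\N_r(F_n)$ contains an $\ve$-F\o lner set for infinitely many $n$.
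\end{Lem}

\begin{proof}
Suppose not. Put $\lambda=\ve^2/(2D)$ and $T=\bigoplus_{n\in M}(\lambda-\Delta_n)_+$. By Cheeger's inequality and Lemma \ref{lem: ghost}, $T\in\V(F_n')$ for any translates $F_n'$ of $F_n$. The translates cover $X_n$, so $T\in\G$. Apply Lemma \ref{lem: cutoff} to $T\in\langle T\rangle$. Since $T\xi_{X_n}=\lambda\xi_{X_n}$, for any $\eta>0$ we get a set $B$ of density at least $1-\eta$ in each $X_n$, with $\chi_B\G\subseteq\langle T\rangle$.

By averaging, $B$ has density at least $1-\eta$ in some translate $F_n'$ of $F_n$. Transport each $S_{F_n}$ to $F_n'$, and compress the direct sum to $B$. This gives an element of $\chi_B\G\subseteq\langle T\rangle\subseteq\V(F_n')$ whose $n$-th block is supported on $F_n'$. For small $\eta$ the norms of these blocks are bounded away from $0$, a contradiction.
\end{proof}

\begin{Lem}\label{lem: rank}
For $S\in\G$ and $\delta>0$ there is $\ve>0$ with the following property. Let $E_n\subseteq X_n$ induce an expander sequence, with averaging projection $P_E\in\G$. Let $Q_n\subseteq X_n$ be $\ve$-F\o lner sets whose union $Q$ satisfies $\chi_Q\G\subseteq\langle P_E\rangle$. Then there is $C$ such that
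$$r_\delta(S_F)\le C\,\#F/\#E_n\qquad\text{for all large }n\text{ and all }F\subseteq X_n .$$
\end{Lem}

\begin{proof}
Since $(S_F)^*S_F\le(S^*S)_F$, we may assume that $S$ is a positive contraction. Approximate $S$ by a finite propagation operator and use \eqref{eq: tiling}. For small $\ve$, this shows that every $S_F$ is within $\delta/4$ of $\IE\sum_ZS_Z$, where $Z$ runs over the intersections of $F$ with the tiles obtained from $Q_n$.

There is $K$ such that, for $n\ge K$ and every subset $Z$ of a translate of $Q_n$,
$$r_{\delta/4}(S_Z)\le K,\qquad\text{and}\qquad\|S_Z\|\le\delta/4\ \text{ if }\ \#Z\le\#E_n/K .$$
Indeed, otherwise choose counterexamples in distinct blocks with $K\to\infty$, and transport them to sets $Z_j\subseteq Q$. Their direct sum is a ghost in $\langle P_E\rangle$. The blocks of an element of $\langle P_E\rangle$ have bounded $\delta/4$-rank, because the blocks of $P_E$ have rank at most one \cite[Corollary 3.2]{GQW}. So the second condition fails infinitely often. But along these indices $P_E\in\V(Z_j)$, which forces the norms of the blocks to tend to $0$, a contradiction.

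At most $K\#F/\#E_n$ of the sets $Z$ have more than $\#E_n/K$ points. Hence $S_F\le\delta/2+H$ for a positive matrix $H$ of trace at most $K^2\#F/\#E_n$. By the min-max principle, $C=2K^2/\delta$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: transitive}]
Suppose that F\o lner sets as in (1) exist. Their translates also form a family of finite ultrarank, since a counterexample could be transported back to the sets $F_n$. Given $R$, add to this family the union of the finitely many blocks within distance $R$ of another block. In the other blocks, take random tilings and delete each point within distance $R$ of another tile. By \eqref{eq: tiling}, a point is deleted with probability at most $2\ve RN_R$. As $\ve$ is arbitrary, Theorem \ref{thm: sparsification} applies.

Conversely, suppose that all ideals are standard. Fix $\ve\in(0,1)$, and let $F_n$ be a smallest $\ve$-F\o lner set in $X_n$. We first show that if $\#F_n\to\infty$ along a subsequence, then along a further subsequence there are expanders $E_n\subseteq X_n$ with $\#E_n\ge\#F_n$.

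Put $\lambda=\ve^2/(2D)$, and let $A_n$ be a smallest $\lambda/2$-F\o lner set, so that $\#A_n\ge\#F_n$. Along the subsequence, $\bigoplus(\lambda-\Delta_n)_+$ is a ghost by Cheeger's inequality and Lemma \ref{lem: ghost}. Also $\langle(\lambda-\Delta_n)\xi_{A_n},\xi_{A_n}\rangle\ge\lambda/2$. So Lemma \ref{lem: Folner} gives $r$ and infinitely many $n$ for which there is a $\lambda/4$-F\o lner set $A_n'$ with $\#A_n'\le N_r\#A_n$. Let $E_n$ minimize
$$\frac{\#\partial E}{\#E}+\frac\lambda4\cdot\frac{\#E}{\#A_n'}$$
over nonempty $E\subseteq A_n'$. The minimum is at most $\lambda/2$, so $\#E_n\ge\#A_n$. If $E_n=E'\sqcup E''$, comparison with $E'$ and $E''$ shows that the number of edges between them is at least
$$\frac\lambda4\cdot\frac{\#E'\,\#E''}{\#A_n'}\ge\frac\lambda{4N_r}\cdot\frac{\#E'\,\#E''}{\#E_n}.$$
Thus $(E_n)$ is an expander sequence.

This proves (2). Indeed, smallest F\o lner sets are connected. So if their sizes are bounded for every $\ve$, the kernels $\mathbb P(x\text{ and }y\text{ lie in the same tile})$ have finite propagation and witness Property A.

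To finish (1), suppose that $r_\delta(S_{F_n})\to\infty$ along a subsequence, for some $S\in\G$. Then $\#F_n\to\infty$, and we get expanders $E_n$ as above. Lemma \ref{lem: cutoff}, applied to $P_E\in\langle P_E\rangle$, gives a set $B$ of density at least $1/2$ in each $E_n$, with $\chi_{\N_r(B)}\G\subseteq\langle P_E\rangle$ for all $r$. Apply Lemma \ref{lem: Folner} to the sets $B\cap E_n$ and the ghost $P_E$. Along a further subsequence, it gives F\o lner sets $Q_n$ as required in Lemma \ref{lem: rank}. That lemma bounds $r_\delta(S_{F_n})$, a contradiction.

For (3), suppose that $\langle P\rangle$ is standard. Lemma \ref{lem: cutoff} gives sets $B$ with $\chi_B\G\subseteq\langle P\rangle$ whose density in every block is as close to $1$ as we wish. So Lemma \ref{lem: rank} applies with $E_n=X_n$ and $Q_n=B\cap X_n$. It shows that $\{X_n\}$ has finite ultrarank. It also shows that all ghosts on $\bigsqcup_nY_n$ are compact when $Y_n\subseteq X_n$ and $\#Y_n/\#X_n\to0$, so such subspaces have Property A by \cite{RW}. These two conditions are equivalent to $\G=\langle P\rangle$ by \cite[Theorem 5.5]{GQW}. Finally, $\G=\langle P\rangle$ implies that all ideals are standard, by \cite[Corollary 5.8]{GQW} or by (1).
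\end{proof}

\begin{Rem}
The Cayley graphs of $SL_3(\IZ/p\IZ)$ for the elementary generators, with $p$ prime, are expanders. They contain the expanders $SL_2(\IZ/p\IZ)$ with density tending to zero (see \cite{Lub} for both families). Hence $\G\ne\langle P\rangle$, and by Theorem \ref{thm: transitive}(3) the ideal $\langle P\rangle$ is not standard.
\end{Rem}

\begin{Rem}
Theorem \ref{thm: main} holds for all spaces, but we have proved the necessity of the ultrarank condition in Theorem \ref{thm: sparsification} only for unions of finite vertex-transitive graphs. We leave open whether it is necessary in general. Nor do we construct here a space without Property A that satisfies the kernel dichotomy.
\end{Rem}

\end{document}
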